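# Sharp bounds for clamped plates on minimal hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute, in every dimension, the infimum of the fundamental tone and of the buckling load among clamped, immersed minimal hypersurfaces of given volume. Rayleigh's inequality holds in this class only in dimensions two and three, and the Pólya–Szegő buckling inequality holds in no dimension.

## 1. Introduction

Minimal hypersurfaces of $\mathbb R^{n+1}$ satisfy the isoperimetric inequality of $\mathbb R^n$: for every smooth, relatively compact domain $E$,

$$|\partial E|\ge I(|E|),\qquad I(s):=n\,\omega_n^{1/n}s^{1-1/n}. \tag{1}$$

Here $n\ge2$ and $\omega_n$ is the volume of the unit ball $B_1\subset\mathbb R^n$. This is a theorem of Brendle [Br], whose proof applies unchanged to immersions. By symmetrisation, the flat ball then minimises the first Dirichlet eigenvalue $\lambda$ of the Laplacian at given volume.

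This article decides whether the same is true for clamped plates. For a compact Riemannian $n$-manifold $M$ with boundary, the *fundamental tone* and the *buckling load* are

$$\Gamma(M):=\inf_u\frac{\int_M(\Delta u)^2}{\int_M u^2},\qquad \Lambda(M):=\inf_u\frac{\int_M(\Delta u)^2}{\int_M|\nabla u|^2},$$

where $u\ne0$ is smooth and compactly supported in the interior. If $B\subset\mathbb R^n$ is a ball with $|B|=|M|$, the inequalities in question read

$$\Gamma(M)\ge\Gamma(B),\qquad \Lambda(M)\ge\Lambda(B). \tag{2}$$

For Euclidean domains these are the conjectures of Rayleigh and of Pólya–Szegő. The first was proved by Nadirashvili [Na] for $n=2$ and by Ashbaugh and Benguria [AB] for $n=2,3$. Recent preprints of Suragan [Su] and of Dai, Sun and Zhang [DSZ1, DSZ2] cover $n\ge4$. The second is proved in [DSZ3, DSZ4], after an announcement of the planar case by Tang and Zhang.

The recent proofs use the identity $\int(\Delta u)^2=\int|D^2u|^2$. A minimal submanifold has nonpositive Ricci curvature, so Bochner's formula turns this identity into an inequality in the unhelpful direction. To our knowledge, it was not known whether (2) holds on minimal submanifolds, or whether it follows from (1) alone. The answer is as follows.

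**Theorem 1.** *Fix a ball $B\subset\mathbb R^n$. Let $M$ range over the compact connected minimal hypersurfaces with smooth boundary, immersed in $\mathbb R^{n+1}$, such that $|M|=|B|$. Then*

$$\inf_M\Lambda(M)=2^{2/n}\lambda(B),\qquad 
\inf_M\Gamma(M)=\begin{cases}\Gamma(B)&\text{if } n=2,3,\\ 2^{4/n}\lambda(B)^2&\text{if } n\ge4.\end{cases} \tag{3}$$

*In particular, the first inequality in (2) fails for every $n\ge4$, and the second fails for every $n\ge2$.*

Requiring $M$ to minimise area does not restore (2). Recall that special Lagrangian submanifolds are calibrated, hence area-minimising [HL].

**Theorem 2.** *The identities (3) also hold when $M$ ranges over the compact connected special Lagrangian submanifolds with smooth boundary, immersed in $\mathbb C^n$, such that $|M|=|B|$.*

The constants $2^{2/n}\lambda(B)$ and $2^{4/n}\lambda(B)^2$ are the classical, non-sharp Euclidean bounds of Bramble and Payne [BP] and of Ashbaugh and Laugesen [AL]. They are about $0.788\,\Lambda(B)$ for $n=2$ and $0.954\,\Gamma(B)$ for $n=4$, respectively. Both arise from Talenti's two-ball problem [Ta], in which the positive and negative parts of a function are symmetrised separately and are coupled only through their boundary fluxes. This reduction needs nothing beyond (1), and Kristály [Kr] has used it on manifolds. The lower bounds in (3) are therefore essentially known. What is new is that they are optimal.

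The two-ball configuration behind these constants consists of two equal balls carrying opposite Dirichlet eigenfunctions. We realise it geometrically, by placing the balls on two sheets of a cover of $\mathbb R^n$ that is branched along a fine net just outside the unit sphere. The flux leaving one ball can turn around the branch set and enter the other at almost no cost, so the clamped condition further out has almost no effect. We then perturb the branched cover into a smooth minimal immersion.

**Note.** The isoperimetric inequality on Cartan–Hadamard manifolds was recently announced in all dimensions [OA]. Theorem 1 shows that extending (2) to those manifolds, beyond the case of $\Gamma$ with $n\le3$, requires more than that inequality. We do not settle this extension. Nor do we treat embedded hypersurfaces or minimal disks.

## 2. Proofs

Throughout, $m:=n-2$, the exponent $\alpha\in(0,1)$ is fixed, and $C$ denotes constants depending only on $n$.

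### 2.1. Lower bounds from the two-ball problem

Given two balls $B_\pm\subset\mathbb R^n$, one of which may be empty, put

$$J(B_+,B_-):=\inf\frac{\int_{B_+}(\Delta v_+)^2+\int_{B_-}(\Delta v_-)^2}{\int_{B_+}v_+^2+\int_{B_-}v_-^2}.$$

The infimum is over radial $v_\pm\in H^2\cap H^1_0(B_\pm)$, not both zero, with $\int_{B_+}\Delta v_+=\int_{B_-}\Delta v_-$. We use two published facts, valid when $|B_+|+|B_-|=|B|$, and hence by scaling when $|B_+|+|B_-|\le|B|$.

- If $n=2,3$, then $J(B_+,B_-)\ge\Gamma(B)$ [AB].
- If $n\ge4$, then $J(B_+,B_-)\ge2^{4/n}\lambda(B)^2$, and this constant is strictly smaller than $\Gamma(B)$ [AL, Theorem 4 and its proof].

**Proposition 3.** *Let $M$ be a compact Riemannian $n$-manifold with boundary and $|M|=|B|$. Assume that (1) holds for smooth open sets that are relatively compact in the interior. Then $\Lambda(M)$ and $\Gamma(M)$ are at least the corresponding right-hand sides of (3).*

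*Proof.* Let $u$ be a test function. For $\Gamma$ we follow Talenti's reduction, in the form given in [Le, Proposition 3]. Let $B_\pm$ be balls with the volumes of $\Omega_\pm:=\{\pm u>0\}$. Define $v_\pm\in H^1_0(B_\pm)$ by letting $-\Delta v_\pm$ be the signed symmetric decreasing rearrangement of $\mp\Delta u|_{\Omega_\pm}$. Since $\Delta u=0$ a.e. on $\{u=0\}$ and $\int_M\Delta u=0$, the pair $(v_+,v_-)$ is admissible for $J$, and its numerator equals $\int_M(\Delta u)^2$.

Set $\mu(t):=|\{u>t\}|$, and let $G(s)$ be the integral of $-\Delta v_+$ over the centred ball of volume $s$. For a.e. $t\in(0,\max u)$, inequality (1) and the coarea formula give

$$I(\mu(t))^2\le-\mu'(t)\int_{\{u=t\}}|\nabla u|=-\mu'(t)\int_{\{u>t\}}(-\Delta u)\le-\mu'(t)\,G(\mu(t)).$$

The function $G$ is concave and nonnegative at both ends of $[0,|\Omega_+|]$, so $G\ge0$. After integration, the decreasing rearrangement of $u^+$ at $s$ is at most $\int_s^{|\Omega_+|}G/I^2$. This is the value of $v_+$ on the sphere enclosing volume $s$, so $\int(u^+)^2\le\int v_+^2$. The same argument applies to $u^-$. The quotient of $u$ is thus at least $J(B_+,B_-)$, which proves the bound for $\Gamma$.

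For $\Lambda$, choose $c$ such that $\{u>c\}$ and $\{u<c\}$ both have volume at most $|M|/2$. Changing the sign of $u$, we may assume $c\ge0$. For a regular value $t>c$, inequality (1) gives $|\{u=t\}|\ge I(|\{u>t\}|)$.

For a nonzero regular value $t<c$ we have $|\{u=t\}|\ge I(|\{u<t\}|)$. If $t<0$, this is (1). If $t>0$, it follows from (1) applied to $\{u>t\}$, whose volume is at least $|M|/2$.

These level set inequalities are all that the proof of the Pólya–Szegő rearrangement inequality requires. Apply it to $(u-c)^+$ and $(u-c)^-$, whose rearrangements are supported in a ball of volume $|B|/2$. We obtain

$$\int_M|\nabla u|^2\ge2^{2/n}\lambda(B)\int_M(u-c)^2 .$$

Since $\int|\nabla u|^2=-\int(u-c)\Delta u\le\|u-c\|_2\|\Delta u\|_2$, the bound for $\Lambda$ follows. ∎

### 2.2. Realisation of the two balls

Write $x=(x_1,x')\in\mathbb R\times\mathbb R^{n-1}$, $\rho=|x'|$ and $\zeta=x_1+i\rho$. The word *invariant* refers to the action of $O(n-1)$ on $x'$. For $N\ge5$ let

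$$\delta:=\pi/N,\qquad \zeta_j:=\exp\big(\tfrac\delta2+i(j-\tfrac12)\delta\big),\qquad 1\le j\le N.$$

Choose a smooth nondecreasing function $\chi$ on $[0,\infty)$ that vanishes near $0$ and satisfies $\chi(\rho)=\rho$ for $\rho\ge\frac12\min_j\operatorname{Im}\zeta_j$. For $k\in\{2,3\}$, define

$$X:=\Big\{(x,y)\in\mathbb R^n\times\mathbb C:\ |x|\le2,\quad y^k=\prod_{j=1}^N\big(x_1+i\chi(\rho)-\zeta_j\big)\Big\}.$$

This is a smooth compact connected manifold with boundary. The map $P(x,y):=x$ is a $k$-fold cover branched along $Z:=\{y=0\}$, which is the union of the $(n-2)$-spheres $Z_j:=\{\zeta=\zeta_j\}$. Near $Z_j$ we have coordinates $(z,\omega)\in\mathbb C\times S^{n-2}$ with

$$\zeta-\zeta_j=z^k/k,\qquad \omega=x'/\rho.$$

In these coordinates the pull-back of the Euclidean metric is $g_0=|z|^{2k-2}|dz|^2+\rho^2d\omega^2$.

The preimage of $\overline{B_1}$ consists of $k$ disjoint copies $D_1,\dots,D_k$ of that ball. For a function $q$ on $X$, let $q_i$ be its restriction to $D_i$, regarded as a function on $\overline{B_1}$. The next lemma says that the sheets are nearly glued along the unit sphere. This is an effect of the same kind as screening by many small obstacles [RT].

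**Lemma 4.** *There is a compact set $K\subset X\setminus Z$ containing $D_1\cup D_2$ such that, for all $q\in H^1(X)$,*

$$\int_{\partial B_1}|q_1-q_2|\le C\sqrt\delta\,\|q\|_{H^1(K,g_0)}.$$

*Proof.* We may assume that $q$ is smooth. Write $x=e^s(\cos\theta,\omega\sin\theta)$. In the $(s,\theta)$-plane, let $Q_j$ be the square $[0,\delta]\times[(j-1)\delta,j\delta]$ with the concentric open square of side $\delta/2$ removed. Its centre corresponds to $\zeta_j$. For fixed $\omega$, the preimage $\widetilde Q_j\subset X$ of $Q_j$ is therefore its connected $k$-fold cover.

The trace and Poincaré inequalities in $W^{1,1}(\widetilde Q_j)$ give

$$\int_{(j-1)\delta}^{j\delta}|q_1-q_2|\big|_{s=0}\,d\theta\le C\int_{\widetilde Q_j}|\nabla_{s,\theta}\,q|\,ds\,d\theta .$$

The constant does not depend on $\delta$, because both sides scale in the same way.

For $2\le j\le N-1$, the function $\sin\theta$ varies on $Q_j$ by a factor at most $2$. We may thus insert the weight $\sin^m\theta$ on both sides, integrate in $\omega$, and sum over these $j$. Let $K'$ be the union of the corresponding sets $\widetilde Q_j$ over $j$ and $\omega$. Its volume is at most $C\delta$, so the region $\delta\le\theta\le\pi-\delta$ contributes at most $C\sqrt\delta\,\|\nabla q\|_{L^2(K')}$.

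The two remaining caps have area at most $C\delta$. They are handled by the Cauchy–Schwarz inequality and the trace inequality on $B_1$. Take $K:=K'\cup D_1\cup D_2$. ∎

By a *minimal smoothing* of $X$ we mean a family of $C^1$ immersions $\Phi_\varepsilon:X\to\mathbb R^n\times\mathbb R^l$, defined for small $\varepsilon>0$, with two properties:

- the interior of $X$ is mapped locally onto smooth minimal submanifolds;
- $\Phi_\varepsilon\to(P,0)$ in $C^1(X)$ as $\varepsilon\to0$.

The interior of $X$ is given the smooth structure and the metric $g_\varepsilon$ induced by $\Phi_\varepsilon$.

**Proposition 5.** *Fix $k$, and assume that $X$ has a minimal smoothing for every $N$. Then for each $t>0$ there are $N$, $\varepsilon$, and a smooth compact connected domain $M$ in the interior of $(X,g_\varepsilon)$, such that $|\Phi_\varepsilon|\le1+t$ on $M$ and*

$$|M|\le2\omega_n+t,\qquad \Lambda(M)\le\lambda(B_1)+t,\qquad \Gamma(M)\le\lambda(B_1)^2+t.$$

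*Proof.* Put $\lambda_0:=\lambda(B_1)$, and let $V>0$ be the corresponding normalised eigenfunction. Define $v:=V\circ P$ on $D_1$, $v:=-V\circ P$ on $D_2$, and $v:=0$ elsewhere. Working in the metric $g_\varepsilon$, let $u\in H^1_0(X)$ solve $-\Delta u=\lambda_0v$, and set $q:=u-v$. Then

$$\int_X|\nabla q|^2=\int_{D_1\cup D_2}\big(\lambda_0vq-\nabla v\cdot\nabla q\big).$$

In the metric $g_0$, the right-hand side would equal $|V'(1)|\int_{\partial B_1}(q_1-q_2)$ by Green's formula. Since $g_\varepsilon\to g_0$ uniformly on $K$, Lemma 4 gives, for fixed $N$ and all small $\varepsilon$,

$$\int_X|\nabla q|^2\le C\sqrt\delta\,\|q\|_{H^1(X)}.$$

Minimality gives $\Delta|\Phi_\varepsilon|^2=2n$. Multiplying by $q^2$ and using $|\Phi_\varepsilon|\le3$, we find $\|q\|_2\le C\|\nabla q\|_2$. Hence

$$\|q\|_{H^1(X)}\le C\sqrt\delta. \tag{4}$$

We now cut off $u$. Fix $0<\tau<1/2$. Take a smooth function $\eta_0$ supported in $(1-2\tau/3,1+2\tau/3)$ and equal to $1$ on $[1-\tau/3,1+\tau/3]$, with $\|\eta_0\|_{C^2}\le C\tau^{-2}$. Let $\eta:=1$ on $D_1\cup D_2$ and $\eta:=\eta_0(|\Phi_\varepsilon|)$ elsewhere. For small $\varepsilon$, the function $\eta$ is smooth and compactly supported in the open set

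$$X_\tau:=D_1\cup D_2\cup\{1-\tau<|P|<1+\tau\}.$$

On a minimal submanifold, the Laplacian of an ambient function is the tangential trace of its Hessian. Thus $|\nabla\eta|+|\Delta\eta|\le C\tau^{-2}$.

By interior regularity, $\eta u=v+\eta q$ is a compactly supported $H^2$ function, and

$$\Delta(\eta u)=-\lambda_0v+2\nabla\eta\cdot\nabla q+q\,\Delta\eta .$$

Together with (4), this yields

$$\|\eta u-v\|_{H^1}+\|\Delta(\eta u)+\lambda_0v\|_2\le C\tau^{-2}\sqrt\delta. \tag{5}$$

As $\varepsilon\to0$, we have $\int v^2\to2$ and $\int|\nabla v|^2\to2\lambda_0$. Moreover $|X_\tau|$ tends to a number not exceeding $2\omega_n+C\tau$.

For large $N$, the set $X_\tau$ contains $Z$ and is connected. Let $M\subset X_\tau$ be a smooth compact connected domain whose interior contains the support of $\eta$. Choose first $\tau$ small, then $N$ large, then $\varepsilon$ small. By (5), the test function $\eta u$ gives both eigenvalue bounds. ∎

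**Remark 6.** For $n=k=2$ a minimal smoothing is explicit. It is given by the embedded complex curves $\{(\xi,w)\in\mathbb C^2: w^2=\varepsilon^2(\xi^{2N}+e^\pi),\ |\xi|\le2\}$. So the buckling inequality already fails for domains in smooth algebraic curves.

### 2.3. Smoothing by hypersurfaces

Let $\tilde g$ be a smooth invariant metric on $X$, obtained from $g_0$ by replacing the factor $|z|^{2k-2}$ near $Z$ with a positive function of $z$. For an invariant function $\phi$, the density $\Delta\phi\,d\mathrm{vol}$ is the same for $g_0$ and $\tilde g$ on $X\setminus Z$. Near $Z_j$ it is the nondegenerate expression

$$\operatorname{div}_z(\rho^m\nabla_z\phi)\,dA(z)\,d\omega. \tag{6}$$

We call $\phi$ *harmonic* if it is real, smooth, invariant, and satisfies $\Delta_{\tilde g}\phi=0$. By Lemma 10 in the Appendix, the derivatives $\partial_z\phi$, $\partial_z^2\phi$ and $\partial_z^3\phi$ of a harmonic function can be prescribed on every $Z_j$.

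In this subsection $k=3$. Let $Y\subset X$ be the slice $\{x_3=\dots=x_n=0\}$. It is a compact bordered Riemann surface on which $\xi:=x_1+ix_2$ is holomorphic. Near each of its $2N$ branch points we use a holomorphic coordinate $z$ with $d\xi=z^2dz$.

Let $\sigma$ be the reflection $x_2\mapsto-x_2$ of $Y$. A function, form or cohomology class $f$ is called *symmetric* if $\sigma^*f=\bar f$. Real symmetric functions on $Y$ correspond to invariant functions on $X$. We use two real Banach spaces of symmetric functions on $Y\setminus Z$:

- $\mathcal E$ consists of those $a$ that are $C^{1,\alpha}$ away from $Z$, with $za\in C^{1,\alpha}$ near each branch point;
- $\mathcal E'$ consists of those $f$ that are $C^{0,\alpha}$ away from $Z$, with $z\bar z^2f\in C^{0,\alpha}$ near each branch point.

Since $z\bar z^2a_{\bar\xi}=(za)_{\bar z}$, the operator $\partial_{\bar\xi}$ maps $\mathcal E$ to $\mathcal E'$. Division by $x_2$ costs one derivative on functions that vanish on $\{x_2=0\}$. Hence

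$$Lb:=b_{\bar\xi}-\frac m{2x_2}\operatorname{Im}b$$

also maps $\mathcal E$ to $\mathcal E'$. For a real invariant function $\phi$ we have $4L(\phi_\xi)=\Delta_{g_0}\phi$ off $Z$.

Let $\mathcal C$ be the space of symmetric classes in $H^1(Y;\mathbb C)$, and let $\mathcal C_{\mathbb R}$ be the subspace of real ones. Fix a basis of cycles. For a $1$-form $\vartheta$, let $[\vartheta]\in\mathcal C$ be the symmetric part of the class that has the same integrals as $\vartheta$ over this basis. If $\vartheta$ is closed and symmetric, $[\vartheta]$ is its cohomology class.

**Proposition 7.** *For $k=3$ and every $N$, the manifold $X$ has a minimal smoothing in $\mathbb R^{n+1}$.*

*Proof.* We rotate a conformal immersion $(w,h):Y\to\mathbb C\times\mathbb R$. We describe it by the spinor form of the Weierstrass representation [Ko], and we remove periods with the implicit function theorem, as is customary for minimal surfaces [AFL].

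*Step 1: the equations.* For $a,b\in\mathcal E$, consider the symmetric $C^{1,\alpha}$ forms

$$\vartheta:=a^2d\xi-\varepsilon^2\bar b^2d\bar\xi,\qquad \kappa:=2\operatorname{Re}(ab\,d\xi).$$

Suppose that, for some real function $U$,

$$a_{\bar\xi}=-\varepsilon^2U\bar b,\qquad b_{\bar\xi}=U\bar a. \tag{7}$$

Then $(a^2)_{\bar\xi}+\varepsilon^2(\bar b^2)_\xi=0$, and $(ab)_{\bar\xi}=U(|a|^2-\varepsilon^2|b|^2)$ is real. So both forms are closed.

Suppose also that $\vartheta=dw$ and $\varepsilon\kappa=dh$. Then $w_\xi\overline{w_{\bar\xi}}+h_\xi^2=0$, so $(w,h)$ is conformal. Its metric is $\ell^2|d\xi|^2$, and direct computation gives $\ell$, the unit normal $\nu$, and the Laplacian:

$$\ell=|a|^2+\varepsilon^2|b|^2,\qquad \nu=\ell^{-1}\big(-2\varepsilon a\bar b,\ |a|^2-\varepsilon^2|b|^2\big),\qquad 4(w,h)_{\xi\bar\xi}=4\varepsilon U\ell\,\nu.$$

The mean curvature vector of the profile is therefore $4\varepsilon U\ell^{-1}\nu$.

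The rotated hypersurface is minimal exactly when the profile is stationary for area weighted by $|\operatorname{Im}w|^m$. This means that its mean curvature vector equals $m\nu_2\nu/\operatorname{Im}w$, where $\nu_2=2\varepsilon\ell^{-1}\operatorname{Im}(\bar ab)$ is the component of $\nu$ along $\operatorname{Im}w$. The condition for minimality is thus

$$U=\frac m2\,\frac{\operatorname{Im}(\bar ab)}{\operatorname{Im}w}. \tag{8}$$

*Step 2: solving the equations.* Equip $Y$ with the metric induced by $\tilde g$. For a $1$-form $\beta$, let $R\beta$ be the function of mean zero whose differential is closest to $\beta$ in $L^2$. By Schauder theory for the Neumann problem, $R$ is bounded from $C^{1,\alpha}$ to $C^{2,\alpha}$. It preserves symmetry, and $dR\beta=\beta$ when $\beta$ is exact.

For arbitrary $(a,b,\varepsilon)$, with $a$ near $1$ and $\varepsilon$ near $0$, set $w:=\xi+R(\vartheta-d\xi)$ and define $U$ by (8). This is legitimate because $\operatorname{Im}w/x_2$ is close to $1$ in $C^{1,\alpha}$ and $\operatorname{Im}(\bar ab)$ vanishes on $\{x_2=0\}$. Near a branch point, $|z|^2U$ is Hölder continuous. We obtain a smooth map

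$$\mathcal G(a,b,\varepsilon):=\big(a_{\bar\xi}+\varepsilon^2U\bar b,\ [\vartheta],\ b_{\bar\xi}-U\bar a,\ [\kappa]\big)\in\mathcal E'\times\mathcal C\times\mathcal E'\times\mathcal C_{\mathbb R}.$$

Take a harmonic function $\phi$ with $\phi_z=0$ and $\phi_{zz}\ne0$ at all branch points. By (6), $\phi_{z\bar z}=0$ there. Put $b_0:=\phi_\xi$. Then $Lb_0=0$, and $zb_0=\phi_z/z$ has a nonzero limit at each branch point. Lemma 11(i) gives $b_0\in\mathcal E$, and we have $\mathcal G(1,b_0,0)=0$.

At this point, the differential of $\mathcal G$ in $(a,b)$ is triangular, with diagonal blocks

$$\dot a\mapsto\big(\dot a_{\bar\xi},\,2[\dot a\,d\xi]\big),\qquad \dot b\mapsto\big(L\dot b,\,[2\operatorname{Re}(\dot b\,d\xi)]\big).$$

Both are onto by Lemma 11. The Lyusternik–Graves form of the implicit function theorem provides, for small $\varepsilon$, zeros $(a_\varepsilon,b_\varepsilon,\varepsilon)$ of $\mathcal G$ with $(a_\varepsilon,b_\varepsilon)\to(1,b_0)$ in $\mathcal E\times\mathcal E$.

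*Step 3: the immersion.* For these zeros, (7) and (8) hold, and both forms are exact. Thus $dw=\vartheta$, and $h:=\varepsilon R\kappa$ satisfies $dh=\varepsilon\kappa$. Moreover $(w,h)\to(\xi,0)$ in $C^{2,\alpha}$.

For small $\varepsilon>0$, the profile is an immersion. Near a branch point, its conformal factor in the coordinate $z$ is $|za_\varepsilon|^2+\varepsilon^2|zb_\varepsilon|^2$, which is positive because $zb_0\ne0$ there. Away from the branch points, $a_\varepsilon$ is close to $1$.

Regard the real symmetric functions $\operatorname{Re}w$, $\operatorname{Im}w/x_2$ and $h$ as invariant functions on $X$, and set

$$\Phi_\varepsilon:=\Big(\operatorname{Re}w,\ \frac{\operatorname{Im}w}{x_2}\,x',\ h\Big).$$

This is an immersion, it tends to $(P,0)$ in $C^1$, and it is minimal off the axis $\{x'=0\}$. Near the axis, its image is the graph of the invariant $C^2$ function $h\circ w^{-1}$, so it is minimal there by continuity. Minimal hypersurfaces of class $C^2$ are smooth, which completes the proof. ∎

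### 2.4. Smoothing by special Lagrangians

The idea of deforming a doubled special Lagrangian along a two-valued harmonic $1$-form is due to Donaldson [Do], and He [He] carried it out for closed submanifolds. Here the symmetry allows a short direct argument.

**Proposition 8.** *For $k=2$ and every $N$, the manifold $X$ has a minimal smoothing by special Lagrangian immersions into $\mathbb C^n$.*

*Proof.* Take a harmonic function $\phi$ with $\phi_z=\phi_{zz}=0$ and $\phi_{zzz}=2$ on $Z$. By (6), its first nonconstant Taylor term is a harmonic polynomial. Hence $\phi_z=z^2+O(|z|^3)$, and $b:=\phi_\zeta=z+O(|z|^2)$.

The function $b$ solves $b_{\bar z}=\frac{m\bar z}{2\rho}\operatorname{Im}b$ for $z\ne0$. Being bounded, it solves this equation across $z=0$, so it is smooth. The Euclidean gradient $\nabla\phi=2(\operatorname{Re}b,-\omega\operatorname{Im}b)$ therefore extends smoothly to $X$.

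It follows that

$$\iota:=(P,\nabla\phi):X\to\mathbb R^n_x\times\mathbb R^n_p$$

is a smooth equivariant Lagrangian map. It is an immersion also along $Z$. Indeed, there $dP$ is injective on the $\omega$-directions and vanishes on the $z$-directions, on which $db$ is injective.

Weinstein's neighbourhood theorem [We], in its standard equivariant version for immersions, extends $\iota$ to an equivariant symplectic immersion $\Psi$ of a neighbourhood of the zero section of $T^*X$. To avoid the boundary, one performs the construction over a slightly larger ball and then restricts.

For a small invariant $\psi\in C^{2,\alpha}(X)$ vanishing on $\partial X$, the map $\iota_\psi:=\Psi\circ d\psi$ is a Lagrangian immersion. Consider the forms

$$\beta_\varepsilon:=\varepsilon^{-1}\operatorname{Im}\bigwedge_{i=1}^n\big(dx_i+\sqrt{-1}\,\varepsilon\,dp_i\big),\qquad \beta_0:=\sum_i dx_1\wedge\dots\wedge dp_i\wedge\dots\wedge dx_n,$$

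which depend polynomially on $\varepsilon$. The formula $\mathcal F(\psi,\varepsilon):=\iota_\psi^*\beta_\varepsilon/d\mathrm{vol}_{\tilde g}$ defines a smooth map into the invariant $C^{0,\alpha}$ functions. Since $\iota^*\beta_0=\Delta\phi\,dx=0$ off $Z$, we have $\mathcal F(0,0)=0$.

Off $Z$, the variation field of $t\mapsto\iota_{t\psi}$ is the sum of a tangent field and the vertical field $(0,\pm\nabla\psi)$, with a sign that depends only on conventions. The tangent part does not contribute to the variation of $\iota^*\beta_0=0$. The vertical part contributes $\pm\Delta\psi\,dx$. By (6) and continuity,

$$D_\psi\mathcal F(0,0)=\pm\Delta_{\tilde g}$$

on invariant functions. This operator is an isomorphism under the Dirichlet condition. The implicit function theorem gives $\psi_\varepsilon\to0$ with $\mathcal F(\psi_\varepsilon,\varepsilon)=0$.

For small $\varepsilon$, this equation is elliptic outside a fixed neighbourhood of $Z$. Inside that neighbourhood, it reduces to an elliptic equation in the variable $z$. Hence $\psi_\varepsilon$ is smooth.

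Let $\Phi_\varepsilon$ be the composition of $\iota_{\psi_\varepsilon}$ with $(x,p)\mapsto x+\sqrt{-1}\,\varepsilon p$. It is a Lagrangian immersion on which the imaginary part of the holomorphic volume form vanishes. It is therefore special Lagrangian for a suitable orientation, hence minimal [HL], and it tends to $(P,0)$ in $C^1$. ∎

### 2.5. Conclusions

*Proof of Theorems 1 and 2.* Minimal hypersurfaces satisfy (1) by [Br]. For special Lagrangians we use Almgren's theorem [Al]: every compactly supported integral $(n-1)$-cycle $T$ in Euclidean space bounds an integral current $Q$ with $I(\mathbf M(Q))\le\mathbf M(T)$, where $\mathbf M$ denotes mass. A domain $E$ in a calibrated immersion defines a mass-minimising current of mass $|E|$, whose boundary has mass at most $|\partial E|$. So (1) holds in this case too.

Proposition 3 now gives the lower bounds in (3). For $n=2,3$, the bound on $\Gamma$ is attained by the flat ball.

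For the remaining cases, scale so that $|B|=2\omega_n$. Then $2^{2/n}\lambda(B)=\lambda(B_1)$. Combine Proposition 5 with Proposition 7 for Theorem 1, and with Proposition 8 for Theorem 2. Dilating the resulting domains to volume $|B|$ and letting $t\to0$ proves (3).

It remains to compare these values with those of the ball. The strict inequality $2^{4/n}\lambda(B)^2<\Gamma(B)$ for $n\ge4$ was recalled in Section 2.1. The buckling load $\Lambda(B)$ equals the second Dirichlet eigenvalue of $B$, which is the first Dirichlet eigenvalue of a half-ball. The strict Faber–Krahn inequality for the half-ball gives $2^{2/n}\lambda(B)<\Lambda(B)$. ∎

**Remark 9.** A compact minimal $n$-submanifold contained in a Euclidean ball of radius $r$ satisfies $\lambda(M)\ge r^{-2}\lambda(B_1)$ [CLY]. Hence $\Lambda/\lambda\to1$ and $\Gamma/\lambda^2\to1$ along the domains of Proposition 5. The elementary bounds $\Lambda\ge\lambda$ and $\Gamma\ge\lambda^2$ are thus optimal on minimal hypersurfaces in every dimension, in contrast with the Euclidean comparisons of [Su, DSZ1, DSZ3].

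## Appendix

**Lemma 10.** *For any complex numbers $c_{jl}$, with $1\le j\le N$ and $1\le l\le3$, there is a harmonic function $\phi$ on $X$ such that $\partial_z^l\phi=c_{jl}$ on $Z_j$.*

The proof is the duality argument of Lax and Malgrange.

*Proof.* Let $f^\natural$ denote the average of a function $f$ over $O(n-1)$. If the lemma fails, there are complex numbers $\gamma_{jl}$, not all zero, such that the distribution

$$T(f):=\operatorname{Re}\sum_{j,l}\gamma_{jl}\,\partial_z^lf^\natural\big|_{Z_j}$$

annihilates every real smooth solution of $\Delta_{\tilde g}f=0$ on $X$.

Let $G$ solve $\Delta_{\tilde g}G=T$ with $G=0$ on $\partial X$. Green's formula shows that the normal derivative of $G$ vanishes on $\partial X$ as well. Since $X\setminus Z$ is connected, unique continuation implies that $G$ is supported on $Z$.

On invariant test functions supported near $Z_j$, the distribution $G$ therefore acts as a polynomial in $\partial_z,\partial_{\bar z}$ evaluated at $z=0$. If this polynomial is nonzero, the identity $T(f)=G(\Delta_{\tilde g}f)$ and (6) show that the top-order part of $T$ at $Z_j$ is a nonzero multiple of $\partial_z\partial_{\bar z}$. But $T$ contains no mixed derivatives. Thus $G=0$ and $T=0$, a contradiction. ∎

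**Lemma 11.** *With the notation of Section 2.3:*

1. *(i) If $b$ is symmetric and $C^{1,\alpha}$ off $Z$, if $zb$ is bounded near each branch point, and if $Lb\in\mathcal E'$, then $b\in\mathcal E$.*
2. *(ii) The map $a\mapsto(a_{\bar\xi},[a\,d\xi])$ sends $\mathcal E$ onto $\mathcal E'\times\mathcal C$.*
3. *(iii) The map $b\mapsto(Lb,[2\operatorname{Re}(b\,d\xi)])$ sends $\mathcal E$ onto $\mathcal E'\times\mathcal C_{\mathbb R}$.*

*Proof.* (i) For $z\ne0$, the function $c:=zb$ satisfies

$$c_{\bar z}=\frac{m\bar z}{2x_2}\operatorname{Im}(\bar zc)+z\bar z^2Lb.$$

As $c$ is bounded, the equation holds across the origin in the sense of distributions. Its right-hand side is bounded, so $c\in C^{0,\alpha}$. The right-hand side is then in $C^{0,\alpha}$, so $c\in C^{1,\alpha}$.

(ii) Dropping the restriction $|x|\le2$ places $Y$ in an open Riemann surface that retracts onto it. On an open Riemann surface the following facts hold [Fo, §§25–28]: the $\bar\partial$-equation is solvable, holomorphic functions can be given prescribed zeros or finitely many prescribed jets, and every class in $H^1$ contains a holomorphic form.

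Let $\varphi$ be holomorphic, with simple zeros at the branch points and no other zeros. Given $f\in\mathcal E'$, the form $\varphi f\,d\bar\xi$ is $C^{0,\alpha}$. Extend it beyond $Y$ and write it as $\bar\partial c$ with $c\in C^{1,\alpha}$. The symmetric part $a$ of $c/\varphi$ lies in $\mathcal E$ and satisfies $a_{\bar\xi}=f$.

To adjust the periods, represent a given class of $\mathcal C$ by a holomorphic form. Subtract an exact holomorphic form so that the difference vanishes at the branch points, and take the symmetric part. The result is $a\,d\xi$ with $a\in\mathcal E$ and $a_{\bar\xi}=0$.

(iii) First let $f\in\mathcal E'$ be real. Represent a given class of $\mathcal C_{\mathbb R}$ by a smooth, closed, real symmetric form $\beta$, and regard $\beta$ as an invariant closed form on $X$.

The function $f\,d\mathrm{vol}_{g_0}/d\mathrm{vol}_{\tilde g}$ is $C^{0,\alpha}$, because near $Z$ it is a smooth multiple of $|z|^4f$. So there is an invariant $H\in C^{2,\alpha}(X)$ with

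$$\operatorname{div}_{\tilde g}(\beta+dH)=4f\,d\mathrm{vol}_{g_0}/d\mathrm{vol}_{\tilde g}.$$

Adding a harmonic function from Lemma 10, we may assume that $\beta+dH$ vanishes on $Z$. Define $b$ on $Y\setminus Z$ by $2\operatorname{Re}(b\,d\xi)=\beta+dH$. Then $Lb=f$, and $z^2b=O(|z|)$ at the branch points. By (i), $b\in\mathcal E$, and it has the required periods.

For general $f\in\mathcal E'$, use (ii) to find $b_1\in\mathcal E$ with $(b_1)_{\bar\xi}=f$. The remainder $f-Lb_1=\frac m{2x_2}\operatorname{Im}b_1$ is a real element of $\mathcal E'$. Apply the real case to this remainder, with the class reduced by $[2\operatorname{Re}(b_1d\xi)]$, and add the solution to $b_1$. ∎
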